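# When Is the Hamiltonian of a Stock Portfolio Pairwise?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Signs of stock price changes are often modelled by a pairwise Hamiltonian with couplings $J=I-C^{-1}$, where $C$ is the sign covariance. We bound the total variation error of this model from above and below, for Gaussian returns with arbitrary random volatilities. For weak, diffuse correlations, the model is asymptotically exact if and only if $\sum_{i\ne j}C_{ij}^4\to0$. When this condition fails, every other choice of couplings and fields fails too. A sequential Hamiltonian built from the same matrix $C$ remains exact beyond the threshold. For $N$ stocks with equal correlation $c$, it extends the range of validity from $N\ll c^{-2}$ to $N\ll c^{-3}$.

---

Spin models have become a common description of the joint movements of stock prices. Maskawa [1] coded the changes of 30 stocks as spins, obtained the couplings from the linearized mean-field equation, and found numerical agreement with the observed histograms of energy and magnetization. Pairwise models have since been fitted to many markets, up to the S&P 500 [2]. More refined inversion formulas are available [3], and the mean-field relation between couplings and covariance has been proved for independent Gaussian couplings at high temperature [4]. These results on inversion presuppose a pairwise law, and a good fit for a small system need not extrapolate to a large one [5]. The natural test case is the sign vector of a Gaussian, whose resemblance to a pairwise law has long been noticed [6]. Li and Risteski [7] proved that such a vector can match a given covariance and the maximum entropy up to constant factors. Macke, Opper and Bethge [8] showed that the two laws separate in large homogeneous populations at fixed correlation, and left a rigorous treatment of heterogeneous correlations open. Wohrer [9] compared pairwise and latent Gaussian models by expansions and simulations, noting that one could not tell from a data set how similar the two fits would be.

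In this paper we give such a criterion, expressed through the observed covariance alone. We prove when the Hamiltonian of [1] gives the whole distribution, show that no refinement of its couplings can move the threshold, and prove that another Hamiltonian with the same input goes beyond it. The correlations may be heterogeneous and of either sign. The largest eigenvalue is not assumed bounded, so market and sector modes are allowed.

We first define the two Hamiltonians. Let $S\in\{\pm1\}^N$ be the coded changes. Their covariance $C$ has unit diagonal, and we assume $C\succeq\kappa I$ for a fixed $\kappa>0$. The constants in $\lesssim$, $O(\cdot)$ and $c_0,c_1,\dots$ depend only on $\kappa$. A law $Q$ is *pairwise* if $\log Q$ is a polynomial of degree at most two in $S$. The model of [1] is

$$Q_0(S)\propto\exp\sum_{i<j}J_{ij}S_iS_j\propto\exp\big(-\tfrac12S^TC^{-1}S\big),\qquad J=I-C^{-1}.\tag{1}$$

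For the second model, order the stocks. Let $\ell_k$ be the least-squares linear predictor of $S_k$ from $S_1,\dots,S_{k-1}$, computed from $C$, and let $m_k$ be $\ell_k$ clipped to $[-\frac12,\frac12]$. Put

$$H(S)=-\sum_k\log(1+S_km_k),\qquad A(S)=2^{-N}e^{-H(S)}.\tag{2}$$

Under $A$, the spin $S_k$ has conditional mean $m_k$ given its predecessors. Thus $A$ is normalized and can be sampled in one pass. Laws of this kind are known in statistics, where they have been proposed as approximations to Gaussian orthant probabilities [10]. Our contribution is the error bounds.

The errors are governed by

$$g=\max_i\,[(C^{-1})_{ii}-1],\qquad \varepsilon=Ng^3,\qquad \Theta=\sum_{i\ne j}C_{ij}^4,\qquad \Lambda=\sum_{i\ne j}J_{ij}^4.\tag{3}$$

Here $g$ measures how well one spin is predicted linearly by the others. We write $\|P-Q\|$ for the total variation distance. It bounds the discrepancy in the distribution of every observable, including the energy and the magnetization.

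**Theorem 1.** *For every such $C$ and every ordering:*

*(a) $\|A-Q_0\|\lesssim\sqrt{\Theta+\varepsilon}$.*

*(b) Every pairwise law $Q$ satisfies $\|A-Q\|\ge c_0\min(1,\sqrt\Theta)-O(\sqrt{\varepsilon+\Lambda})$, with $c_0>0$.*

*(c) If a zero-field pairwise law $Q_*$ has covariance $C$, then $\|Q_*-Q_0\|\lesssim\sqrt{\Theta+\varepsilon}$.*

Part (c) justifies the inversion (1) under the hypothesis of [1], with no assumption on the unknown couplings. The next theorem replaces that hypothesis by a model of the returns.

**Theorem 2.** *Let the price changes be $\sigma_iX_i$, where $X$ is centered Gaussian with correlation matrix $R\succeq\kappa I$ and the $\sigma_i$ are arbitrary positive random variables. Let $P$ be the law of their signs and $C$ its covariance. Then $C\succeq\kappa I$, and on average over all orderings*

$$\|P-A\|^2\lesssim\varepsilon.\tag{4}$$

*Consequently, with the infimum over all pairwise laws,*

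$$c_0\min(1,\sqrt\Theta)-O(\sqrt{\varepsilon+\Lambda})\le\inf_Q\|P-Q\|\le\|P-Q_0\|\lesssim\sqrt{\Theta+\varepsilon}.\tag{5}$$

This covers Student and other elliptical returns. We call the correlations *weak and diffuse* when $\varepsilon+\Lambda\to0$. By (6) below, $\varepsilon\to0$ suffices if the couplings are $O(N^{-1/3})$. In this regime the Hamiltonian (2), with a random ordering, is always asymptotically exact, while a pairwise Hamiltonian can be so if and only if $\Theta\to0$.

We begin the proofs with some matrix estimates. All the bounds are trivial unless $\varepsilon$ is positive and below a small constant, so we assume this. Then $g$ is small and $N\le g^{-3}$.

Let $f(x)=(x-1)^2/x$. The matrix $f(C)=C-2I+C^{-1}$ is positive semidefinite, with diagonal at most $g$ and off-diagonal entries $C_{ij}-J_{ij}$. Also $J^2\preceq f(C)/\kappa$. Hence

$$|C_{ij}-J_{ij}|\le g\quad(i\neq j),\qquad\sum_jJ_{ij}^2\lesssim g,\qquad\Lambda\lesssim\Theta+\varepsilon.\tag{6}$$

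The last bound uses the rule that $|x|\lesssim|y|+g$ implies $x^4\lesssim y^4+g^2x^2$.

Split off the large eigenvalues by setting $G=(C-2I)_+$ and $C_0=C-G$. Comparing eigenvalues gives

$$G\preceq f(C),\qquad (C_0-I)^2\preceq2f(C),\qquad C_0^{-1}\preceq C^{-1}+G.$$

By the Schur product theorem, the sum of the fourth powers of the entries is monotone on positive semidefinite matrices. Therefore

$$|G_{ij}|\le g,\qquad\tau^4:=\sum_{i,j}G_{ij}^4\le\sum_{i,j}f(C)_{ij}^4\lesssim\Theta+\varepsilon.\tag{7}$$

Let $\Sigma$ be either $C$ or $C_0$, and put $\gamma_k=1-\Sigma_{kk}$. Write $\Sigma=LDL^T$, where $L=I+M$ with $M$ strictly lower triangular and $D=\mathrm{diag}(1-v_k)$. Then

$$v_k=\gamma_k+\sum_jM_{kj}^2(1-v_j),\qquad\Sigma_{kj}=M_{kj}(1-v_j)+(MDM^T)_{kj}\quad(j<k).\tag{8}$$

Since $(1-v_k)^{-1}\le(\Sigma^{-1})_{kk}\le1+2g$, we have $0\le v_k\le2g$. All entries of $MDM^T$ are then at most $2g$ in size, so $|M_{kj}|\lesssim|J_{kj}|+g$. This gives

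$$\sum_jM_{kj}^2\le4g,\qquad\sum_{k,j}M_{kj}^4\lesssim\varepsilon+\Lambda.\tag{9}$$

For $\Sigma=C_0$ we also have

$$\|L\|_{\rm op}^2\le4,\qquad\sum_kM_{kj}^2\lesssim g.\tag{10}$$

The first bound follows from $C_0\preceq2I$. For the second, let $\beta^T$ be row $j$ of $I-L^{-1}$. Column $j$ of $LD$ equals $e_j+(C_0-I)e_j-C_0\beta$. Here $|(C_0-I)e_j|^2\le2g$ and $|C_0\beta|^2\le2\beta^TC_0\beta=2(MDM^T)_{jj}\le4g$.

Next we express the free energy through conditional means. For any law $\nu$ on the cube, put

$$m_k=E_\nu[S_k\mid S_1,\dots,S_{k-1}],\qquad\xi=S-m,\qquad\phi=M\xi.$$

By (9) and the Azuma–Hoeffding inequality, $\phi_k$ and its partial sums have tails at most $2e^{-t^2/(8g)}$. Their fixed $L^p$ norms are therefore $O(\sqrt g)$.

For a fixed $u\in\mathbb R^N$, let $z=L^{-1}(S-u)$ and $\delta=z-\xi$. Each $\delta_k$ depends only on earlier spins, and

$$m=u+\phi+L\delta.$$

Let $n_\Sigma(x)=(\det\Sigma)^{-1/2}\exp(\frac N2-\frac12x^T\Sigma^{-1}x)$, let $U$ be the uniform law, and let

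$$\eta(m)=\tfrac{1+m}2\log(1+m)+\tfrac{1-m}2\log(1-m).$$

The chain rule for relative entropy and the identity $Ez_k^2=E(1-m_k^2+\delta_k^2)$ give

$$\mathrm{KL}(\nu\|U)-E_\nu\log n_\Sigma(S-u)=\sum_kE_\nu\Big[W(m_k,v_k)+\frac{\delta_k^2}{2(1-v_k)}\Big],\tag{11}$$

where $W(m,v)=\eta(m)+\frac12\log(1-v)+\frac{v-m^2}{2(1-v)}$.

Write $h_n(x;v)$ for the Hermite polynomial of variance $v$, so that $h_4=x^4-6vx^2+3v^2$. Since $0\le\eta(m)-m^2/2-m^4/12\le m^6$, expansion in $v\le 2g$ gives

$$-O(g^3+g^2m^2)\le W(m,v)-\tfrac1{12}h_4(m;v)\le m^6+O(g^3+g^2m^2).\tag{12}$$

We also need the mean of the quartic term. With $x_{kj}=u_k+\sum_{i<j}M_{ki}\xi_i$,

$$\big|E_\nu h_4(u_k+\phi_k;v_k)-h_4(u_k;\gamma_k)\big|\lesssim\sum_j\Big\{M_{kj}^2E_\nu\big[(x_{kj}^2+g)(m_j^2+g)\big]+M_{kj}^4\Big\}.\tag{13}$$

To see this, add the terms $M_{kj}\xi_j$ one at a time, raising the variance by $M_{kj}^2(1-v_j)$ as in (8). At each step use

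$$h_4(x+y;a+b)=\sum_n\binom4nh_{4-n}(x;a)h_n(y;b).$$

For $n=1,2,3,4$, the conditional means of $h_n(\xi_j;1-v_j)$ are $0$, $v_j-m_j^2$, $-2m_j(1-m_j^2)$ and $O(1)$. The term $n=3$ is bounded by means of $2|M_{kj}^3xm_j|\le M_{kj}^2x^2m_j^2+M_{kj}^4$.

*Proof of Theorem 1(a).* We may assume that $\Theta$ is small. The main task is to bound the partition function $Z=E_Un_C(S)$. By Gaussian convolution,

$$Z=E_{u\sim N(0,G)}Z(u),\qquad Z(u)=E_Un_{C_0}(S-u).$$

By the Gibbs variational principle, $-\log Z(u)$ is the minimum of (11) over $\nu$, with $\Sigma=C_0$. Since $h_4(m;v)\ge-6v^2$, it is at least $-O(Ng^2)$.

For a finer bound, put $y=u+\phi$ and $\Psi=L\delta$. By (10), $\frac12|\delta|^2\ge\frac18|\Psi|^2$. Since $h_4'=4h_3$ and $h_4''\ge-24g$,

$$\tfrac1{12}h_4(m_k;v_k)+\tfrac18\Psi_k^2\ge\tfrac1{12}h_4(y_k;v_k)-\tfrac49h_3(y_k;v_k)^2+(\tfrac1{16}-g)\Psi_k^2.\tag{14}$$

The error terms in (12)–(14) satisfy

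$$Eh_3(y_k;v_k)^2\lesssim u_k^6+g^3,\qquad g^2Em_k^2\lesssim u_k^6+g^3+gE\Psi_k^2,$$

$$E[(x_{kj}^2+g)(m_j^2+g)]\lesssim u_k^4+u_j^4+g^2+E\Psi_j^2.$$

The last estimate uses $m_j^2\le2y_j^2+2|\Psi_j|$, which holds because $|m_j|\le1$. The weights $M_{kj}^2$ have row and column sums $O(g)$, and $gu_k^4\le u_k^6+g^3$. The total error is thus $O(\sum_ku_k^6+\varepsilon+\Lambda+gE|\Psi|^2)$. For small $g$, the last term of (14) absorbs the part containing $\Psi$.

With $F(u)=\sum_kh_4(u_k;G_{kk})$, we conclude that for all $u$

$$-\log Z(u)\ge V(u)-O(\varepsilon+\Lambda),\qquad V(u)=\max\Big\{\tfrac1{12}F(u)-c_1\sum_ku_k^6,\;-c_1Ng^2\Big\}.\tag{15}$$

It remains to integrate over $u$. This requires a stability bound of Nelson's type [11] that is uniform in the covariance $G$. We claim that

$$\Pr\{V<-c_2(\tau^2+\varepsilon)r^2\}\le e^{-r^2/2}\qquad(r\ge1).\tag{16}$$

Assume $\tau>0$, since otherwise $V=0$. If $768c_1gr^2\ge1$, the claim follows from $V\ge-c_1Ng^2$.

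In the remaining case, write $u_k=a_k\cdot x$ with $x$ standard Gaussian. A shift of $x$ by a vector $y$ with $|y|\le r$ changes $u_k$ by $\psi_k=a_k\cdot y$, and $\psi_k^2\le gr^2$. Using $(u_k+\psi_k)^6\le32u_k^6+32gr^2\psi_k^4$, and omitting the variances $G_{kk}$ from the notation, we get

$$\begin{aligned}12V(u+\psi)\ge{}&F(u)-384c_1\sum u_k^6+4\sum h_3(u_k)\psi_k+6\sum h_2(u_k)\psi_k^2\\&+4\sum u_k\psi_k^3+\tfrac12\sum\psi_k^4.\end{aligned}\tag{17}$$

The scalar $F$, the vector $\sum h_3(u_k)a_k$ and the matrix $\sum h_2(u_k)a_ka_k^T$ have mean squared Euclidean norms $24\tau^4$, $6\tau^4$ and $2\tau^4$. Also $E\sum u_k^6\le15\varepsilon$. By Markov's inequality, with probability at least $3/4$ the first line on the right of (17) is at least $-O((\tau^2+\varepsilon)r^2)$ for all these shifts.

For the second line, define

$$\Xi(\rho)=\sup\Big\{\sum u_k\psi_k^3:\ |y|\le r,\ \sum\psi_k^4\le\rho^4\Big\}.$$

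We estimate it by Gaussian smoothing, a device from PAC-Bayesian statistics [12]. Put $\sigma^2=\rho^2/\tau$ and $\chi(y')=\sum_kh_3(a_k\cdot y';\sigma^2G_{kk})\,a_k$. For an admissible $y$ and $y'\sim N(y,\sigma^2I)$, we have $x\cdot E\chi=\sum u_k\psi_k^3$ and

$$E|\chi|^2=\sum_{n=0}^3\binom3n^2n!\,\sigma^{2n}\sum_{j,k}G_{jk}^{n+1}(\psi_j\psi_k)^{3-n}\le34\tau\rho^6.$$

Indeed, Hölder's inequality bounds the inner sum by $\tau^{n+1}\rho^{6-2n}$.

Apply the variational inequality for relative entropy to $\lambda x\cdot\chi-\lambda^2|\chi|^2/2$, with reference law $N(0,\sigma^2I)$. For every $\lambda>0$ it gives

$$\lambda\,\Xi(\rho)\le17\lambda^2\tau\rho^6+\frac{r^2}{2\sigma^2}+\log E_{y'\sim N(0,\sigma^2I)}\,e^{\lambda x\cdot\chi(y')-\lambda^2|\chi(y')|^2/2}.$$

The last term has nonpositive mean over $x$, by Jensen's inequality. Optimizing $\lambda$ yields $E\,\Xi(\rho)\le6r\tau\rho^2$.

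Now take $\rho_j^2=1536\cdot2^jr\tau$ for $j\ge0$. Then $\Pr\{\Xi(\rho_j)>\rho_j^4/32\}\le2^{-j}/8$, so with probability at least $3/4$ none of these events occurs. Given $y$, choose the least $j$ with $\sum\psi_k^4\le\rho_j^4$. By the symmetry $y\to-y$, we have $4|\sum u_k\psi_k^3|\le\rho_j^4/8$. If $j\ge1$, this equals $\rho_{j-1}^4/2\le\frac12\sum\psi_k^4$. If $j=0$, it is $O(\tau^2r^2)$.

Thus $V\ge-c_2(\tau^2+\varepsilon)r^2$ on the $r$-neighbourhood of a set of Gaussian measure at least $1/2$. By Gaussian isoperimetry, that neighbourhood has measure at least $1-e^{-r^2/2}$. This proves (16).

We now use $e^{-V}\le1-V+\frac12V^2e^{V_-}$, together with $-EV\le15c_1\varepsilon$ and $V_+\le|F|/12$. Since $\tau^2+\varepsilon$ is small, (16) gives $Ee^{-V}\le1+O(\tau^4+\varepsilon)$. By (6), (7) and (15),

$$\log Z\le O(\Theta+\varepsilon).\tag{18}$$

From here on take $\Sigma=C$, $u=0$ and $\nu=A$, so that $\ell=S-z=Mz$. On the event $\mathcal G=\{\max_k|\phi_k|\le\frac12\}$, induction on $k$ gives

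$$m=\ell=\phi,\qquad z=\xi.$$

The complement has probability at most $2Ne^{-1/(32g)}$. We call a quantity *negligible* if it is at most this probability bound times a fixed polynomial in $N$. Since $N\le g^{-3}$, such a quantity is $O(g^n)$ for every fixed $n$. As $|z|^2\le N/\kappa$, the complement of $\mathcal G$ contributes negligibly to (11).

By (9), (12) and (13), the right side of (11) is now $O(\varepsilon+\Lambda)$. Because $Q_0=n_CU/Z$, its left side is $\mathrm{KL}(A\|Q_0)-\log Z$. Hence

$$\mathrm{KL}(A\|Q_0)\lesssim\Theta+\varepsilon,\tag{19}$$

and Pinsker's inequality gives (a). ∎

*Proof of Theorem 1(b).* We show that $H$ contains a four-spin term that no pairwise Hamiltonian can imitate. We may assume that $\varepsilon+\Lambda$ is small and that $\Theta\ge c_3(\varepsilon+\Lambda)$ with $c_3$ large, since otherwise the asserted lower bound is nonpositive.

Write $X\simeq Y$ if, on $\mathcal G$, the difference $X-Y$ is a polynomial of degree at most two in $S$ plus a remainder of $L^1(A)$ norm $O(\sqrt\varepsilon)$. In the derivation of (20), all norms are restricted to $\mathcal G$.

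We have $\log(1+S_km_k)=\eta(m_k)+\xi_k\operatorname{artanh}m_k$. The martingale $\sum\xi_k(\operatorname{artanh}m_k-m_k)$ has variance $O(\varepsilon)$, and $E\sum m_k^6\lesssim\varepsilon$. Therefore $\log A\simeq\frac1{12}\sum_k\ell_k^4$.

Fix $k$. Let $p_n$ be the power sums and $e_4$ the fourth elementary symmetric function of the numbers $M_{kj}z_j$. Then $p_1=\ell_k$, and Newton's identity reads

$$24e_4=p_1^4-6p_1^2p_2+3p_2^2+8p_1p_3-6p_4.$$

From $(z_j+\ell_j)^2=1$ we get

$$z_j^2-1=-2\ell_jz_j-\ell_j^2,\qquad z_j^3=z_j-2\ell_j+3\ell_j^2z_j+2\ell_j^3.$$

Orthogonality of martingale differences and (9) now give three estimates:

- $p_2$ is a constant plus the quadratic $t_k=\sum_jM_{kj}^2(z_j^2-1)$, and $\|t_k\|_2\lesssim(g\sum_jM_{kj}^4)^{1/2}+g^2\lesssim g^{3/2}$.
- $p_3$ is linear up to a term of $L^2$ norm $O(g^{5/2})$.
- $p_4$ is quadratic up to $\sum_jM_{kj}^4(z_j^2-1)^2$, which has $L^1$ norm $O(g^3)$.

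So $p_2^2$, $p_1p_3$ and $p_4$ are quadratic up to $O(g^3)$ in $L^1$. The remainders of $p_1^2p_2$, summed over $k$, are at most

$$\sum_k\|\ell_k^2\|_2\|t_k\|_2\lesssim\Big(\varepsilon\sum_{k,j}M_{kj}^4\Big)^{1/2}+\varepsilon\lesssim\sqrt\varepsilon.$$

We obtain

$$\log A\simeq2\sum_{a<b<c<d}T_{abcd}\,\xi_a\xi_b\xi_c\xi_d,\qquad T_{abcd}=\sum_kM_{ka}M_{kb}M_{kc}M_{kd}.\tag{20}$$

The full tensor $T$ has squared norm $\Gamma^2=\sum_{k,l}(MM^T)_{kl}^4$. By Cauchy–Schwarz, its entries with a repeated index contribute at most

$$6\sum_{k,l}(MM^T)_{kl}^2\sum_jM_{kj}^2M_{lj}^2\le6\Gamma\sum_{k,j}M_{kj}^4.$$

By (8) and $MDM^T\preceq MM^T$, we have $\Theta\le16\sum M_{kj}^4+8\Gamma^2$. For large $c_3$, (9) then gives $\Gamma^2\ge\Theta/16$ and $\Gamma\ge12\sum M_{kj}^4$. Hence

$$\sum_{a<b<c<d}T_{abcd}^2\ge\Theta/768.\tag{21}$$

Every product $S_jS_k$ with $j<k$ lies in the span of $1$ and the $z_az_b$ with $a<b$. This follows by induction on $k$ from $S_jS_k=S_jz_k+S_j\ell_k$. Thus for any pairwise $Q$ we have, on $\mathcal G$,

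$$\log(A/Q)=q(\xi)+\text{remainder}.$$

Here $q$ is multilinear of degree four, with the top coefficients shown in (20). The remainder does not depend on $Q$ and has $L^1$ norm $O(\sqrt\varepsilon)$.

Let $[q]$ denote the Euclidean norm of the coefficients. Every multilinear $q$ of degree $d\le4$ satisfies

$$E_Aq(\xi)^2\ge(3/4)^d[q]^2,\qquad\|q(\xi)\|_{L^4(A)}\lesssim[q].\tag{22}$$

To prove this, write $q=q_\emptyset+\sum_k\xi_kq_k(\xi_1,\dots,\xi_{k-1})$ and use induction on $d$. The first bound follows from $Eq^2=q_\emptyset^2+\sum E(1-m_k^2)q_k^2$. The second follows from Burkholder's inequality $\|\sum d_k\|_4^2\lesssim\sum\|d_k\|_4^2$ for martingale differences $d_k$.

By (21), (22) and the Paley–Zygmund inequality, $|q(\xi)|\gtrsim\sqrt\Theta$ with probability bounded below by an absolute constant. For large $c_3$, Markov's inequality for the remainder gives the same conclusion for $|\log(A/Q)|$. Since $\|A-Q\|=\frac12E_A|1-Q/A|$, (b) follows. ∎

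*Proof of Theorem 1(c).* Assume again that $\Theta$ is small. By the spanning property just used, a law has second moments $C$ exactly when $Ez_az_b=0$ for all $a<b$. Under $A$ these means are negligible. By (22), the Gram matrix of the functions $1$ and $z_az_b$ is at least $\frac12I$.

So there is a combination $q$ of these functions, with negligible coefficients, such that $A'=(1+q)A$ has mass one and second moments exactly $C$. Since $q$ is uniformly negligible, $A'$ is a probability law. It also satisfies (19), because $|\log(A/Q_0)|\lesssim N$.

The function $\log(Q_*/Q_0)$ has the same mean under $A'$ and $Q_*$. Therefore

$$\mathrm{KL}(Q_*\|Q_0)=\mathrm{KL}(A'\|Q_0)-\mathrm{KL}(A'\|Q_*)\lesssim\Theta+\varepsilon,$$

and Pinsker's inequality gives (c). ∎

*Proof of Theorem 2.* The volatilities do not affect the signs, so $C=\frac2\pi\arcsin R$ entrywise. This is a convex combination of Hadamard powers of $R$, each of which is at least $\kappa I$. Hence $C\succeq\kappa I$.

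Write $R=I+\frac\pi2(C-I)+\Delta$, where $\Delta_{ii}=0$ and $|\Delta_{ij}|\le|C_{ij}|^3$. By (6), the entries of $\Delta$ are $O(g^{3/2})$ and its absolute row sums are $O(1)$. So $C\preceq O(1)R$, and

$$(R^{-1})_{ii}-1=e_i^T(R-I)R^{-1}(R-I)e_i\lesssim f(C)_{ii}+|\Delta e_i|^2\lesssim g.\tag{23}$$

Fix any set of $n$ stocks. For $k$ in this set, let $\bar m_k$ be the conditional mean of $S_k$ under $P$ given the other $n-1$ spins. Let $\bar\ell_k$ be its projection on linear functions of those spins. We claim that

$$\sum_kE\big[(\bar m_k-\bar\ell_k)^2+\bar m_k^6\big]\lesssim ng^3.\tag{24}$$

Restrict $X$ to the set and rescale its coordinates so that its inverse covariance is $I-K$ with $K_{jj}=0$. Then $0\prec I-K\preceq\kappa^{-1}I$. Put $Y=KX$ and $\zeta=X-Y$. Each $\zeta_j$ is standard normal and independent of $X_{-j}=(X_i)_{i\ne j}$.

Removing regressors cannot improve a prediction, so (23) gives $EY_j^2\lesssim g$. Since $\mathrm{Cov}(Y)\succeq\kappa K^2$, we also have $\sum_iK_{ji}^2\lesssim g$.

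Let $\mu(y)=\operatorname{erf}(y/\sqrt2)$, $b=\mu'(0)=\sqrt{2/\pi}$ and $w=(1-\mu^2)/\mu'$. Given $X_{-j}$, the spin $S_j$ has mean $\mu(Y_j)$, and its covariance with $\zeta_j$ is $\mu'(Y_j)$. Regression on a two-valued variable is linear, which gives the generalized residual formula of probit analysis [13],

$$E[\zeta_j\mid S_j,X_{-j}]=\frac{S_j-\mu(Y_j)}{w(Y_j)}.$$

It follows that $S_j=E[\mu(Y_j)+\zeta_jw(Y_j)\mid S]$. The function $w$ is smooth, even and bounded, with $w(0)=1/b$. Taylor expansion therefore gives

$$bS=E\big[(I-(1-b^2)K)X+\omega\mid S\big],\qquad\omega_j=\tfrac b2w''(0)\,\zeta_jY_j^2+O\big((1+|\zeta_j|)|Y_j|^3\big).$$

The matrix $I-(1-b^2)K$ is at least $b^2I$. With $B=(I-(1-b^2)K)^{-1}K$, we find

$$E[Y\mid S]=bBS-E[B\omega\mid S].\tag{25}$$

We show that $E|B\omega|^2\lesssim E|K\omega|^2\lesssim ng^3$. For the cubic remainder in $\omega$, this follows from $\|K\|_{\rm op}\lesssim1$. For the leading term, Gaussian integration by parts gives, for any fixed vector $a$,

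$$E\Big(\sum_ja_j\zeta_jY_j^2\Big)^2=\sum_{i,j}a_ia_jE\big[(I-K)_{ij}Y_i^2Y_j^2+4K_{ij}^2Y_iY_j\big]\lesssim g^2|a|^2.$$

Taking $a$ to be each row of $K$ and summing proves the bound.

Now $\bar m_k=E[\mu(Y_k)\mid S_{-k}]$, so $E\bar m_k^6\lesssim g^3$. By (25),

$$\bar m_k=b^2\sum_{j\ne k}B_{kj}S_j+b^2B_{kk}\bar m_k-bE[(B\omega)_k\mid S_{-k}]+E[O(|Y_k|^3)\mid S_{-k}].$$

Since $0\preceq B-K\preceq K^2$, we have $|B_{kk}|\lesssim g$. The first term is linear, and the squared $L^2$ norms of the others sum over $k$ to $O(ng^3)$. This proves (24).

Finally, order all the stocks uniformly at random. Let $\bar m_k$ now be the conditional mean of $S_k$ given its predecessors. Given the set of the first $n$ stocks, the last of them is uniform in that set. So (24) bounds the average of $E[(\bar m_k-\ell_k)^2+\bar m_k^6]$ by $O(g^3)$ at each position.

Clipping gives $|\bar m_k-m_k|\le|\bar m_k-\ell_k|+|\bar m_k|^3$, because $(x-\frac12)_+\le x^3$ for $x\ge0$. The chain rule and the $\chi^2$ bound on relative entropy yield

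$$\mathrm{KL}(P\|A)\le\sum_kE_P\frac{(\bar m_k-m_k)^2}{1-m_k^2},$$

whose average over orderings is $O(\varepsilon)$. Pinsker's inequality gives (4). Applying Theorem 1 to an ordering that satisfies (4) gives (5). ∎

As a test of the criterion, consider a market with one common factor. Here the threshold holds without any smallness assumption.

**Corollary.** *In Theorem 2, let $C_{ij}=c=c(N)\in[0,\frac12]$ for all $i\ne j$. Then $\inf_Q\|P-Q\|\to0$ if and only if $Nc^2\to0$, and in that case $\|P-Q_0\|\to0$. For every ordering, $\|P-A\|\lesssim\sqrt{Nc^3}$.*

*Proof.* Direct inversion gives $J_{ij}=c/[(1-c)(1+(N-1)c)]$ and $g=(N-1)cJ_{12}\le2c$. Hence $\Lambda\lesssim N^{-2}$, $\varepsilon\lesssim Nc^3$ and $\Theta=N(N-1)c^4$. All orderings are equivalent by symmetry. After passing to subsequences, Theorem 2 leaves only the failure of pairwise laws for $c>N^{-2/5}$ to be proved.

Suppose that $\|P-Q\|\to0$ in this range, and let $\bar S=N^{-1}\sum_iS_i$. Given $\bar S$, the law $P$ is uniform on a slice of the cube. With probability tending to one, this slice has mass at least $N^{-2}$, and $|\log(P/Q)|\le1$ on a fraction $1-o(1)$ of it. On such a slice, Stirling's formula gives $\log(2^NP)=N\eta(\bar S)+O(\log N)$.

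On slices with $|\bar S|$ bounded away from one, polynomials of degree at most two satisfy $\|q\|_4\lesssim\|q\|_2$ uniformly in $N$ [14]. By Paley–Zygmund, the average of $\log(P/Q)$ over each of the slices just described is then $O(1)$. The slice average of $\log Q$ is a quadratic in $\bar S$. So $N\eta(\bar S)$ agrees with a quadratic up to $O(\log N)$ on these slices.

Given a standard normal factor $x$, the spins are independent with mean $\mu(\sqrt\alpha\,x)$, where $\alpha\asymp c$. We can therefore find five such slices, bounded away from $\pm1$, at mutual distances $\gtrsim\sqrt c$. Taking the fourth divided difference and using $\eta''''\ge2$ gives $Nc^2\lesssim\log N$, a contradiction. ∎

The magnetization variance $0.0744$ reported in [1] for $N=30$ corresponds to a mean correlation $c\approx0.0425$. With equal correlations this gives $\Theta\approx0.003$ and $\varepsilon\approx0.0004$, consistent with the agreement found there. The same $c$ with $N=500$ gives $\Theta\approx0.8$ and $\varepsilon\approx0.04$. We have not tracked the constants, so these figures only indicate that the pairwise threshold may be reached at the size of a broad index.

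Two further examples explain the other terms in the bounds. For independent pairs with correlation $N^{-1/5}$, the law $P$ is exactly pairwise, although $\varepsilon\to0$ and $\Theta\to\infty$. So $\Lambda$ cannot be dropped from (5).

For independent blocks of four stocks with small equal correlation $c$, we have $g\asymp c^2$. The product of the spins in a block has mean $3c^2/(1+2c)=3c^2-6c^3+O(c^4)$ under $A$. Under $P$, expanding $c=E\mu(\sqrt\alpha x)^2$ and $E\mu(\sqrt\alpha x)^4$ in $\alpha$ gives the mean $3c^2-2\pi c^3+O(c^4)$. The $N/4$ independent products then show that $\|P-A\|\gtrsim\min(1,\sqrt\varepsilon)$, so the rate in (4) is sharp.

In summary, for weak, diffuse correlations the observable $\sum_{i\ne j}C_{ij}^4$ decides whether the signs of elliptical returns have a pairwise Hamiltonian. Below the threshold the simple inversion $J=I-C^{-1}$ already suffices. Above it no pairwise fit is asymptotically exact, while the Hamiltonian (2) still is. We have treated symmetric price changes and taken $C$ as known. The effect of sampling error in $C$, and the criterion for general matrices when $Ng^3$ is not small, remain open.

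---

**References**

[1] J. Maskawa, *Hamiltonian in Financial Markets*, arXiv preprint (November 2000).

[2] T. Bury, arXiv:1206.4420 and arXiv:1210.8380; S. Borysov, Y. Roudi and A. Balatsky, arXiv:1504.02280; S. Oh, M. C. González and Z. Wang, arXiv:2605.25261.

[3] H. J. Kappen and F. B. Rodríguez, Neural Comput. **10**, 1137 (1998); T. Tanaka, Phys. Rev. E **58**, 2302 (1998); V. Sessak and R. Monasson, J. Phys. A **42**, 055001 (2009).

[4] A. El Alaoui and J. Gaitonde, arXiv:2212.02445; C. Brennecke, A. Schertzer, C. Xu and H.-T. Yau, arXiv:2212.14476.

[5] Y. Roudi, S. Nirenberg and P. E. Latham, PLoS Comput. Biol. **5**, e1000380 (2009).

[6] D. R. Cox and N. Wermuth, Biometrika **89**, 462 (2002); M. Bethge and P. Berens, Adv. Neural Inf. Process. Syst. **20** (2007).

[7] Y. Li and A. Risteski, arXiv:1607.03360.

[8] J. H. Macke, M. Opper and M. Bethge, arXiv:1009.2855.

[9] A. Wohrer, arXiv:1803.02598.

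[10] B. F. Qaqish, Biometrika **90**, 455 (2003); N. Wermuth, G. M. Marchetti and D. R. Cox, Electron. J. Stat. **3**, 932 (2009). For a logistic version see C. Schäfer, arXiv:1111.0576.

[11] E. Nelson, in *Mathematical Theory of Elementary Particles* (MIT Press, 1966). Expanding a shifted Wick quartic and using its positive term to absorb the others follows N. Barashkov and M. Gubinelli, Duke Math. J. **169**, 3339 (2020).

[12] O. Catoni and I. Giulini, arXiv:1712.02747; N. Zhivotovskiy, arXiv:2108.08198.

[13] C. Gourieroux, A. Monfort, E. Renault and A. Trognon, J. Econometrics **34**, 5 (1987).

[14] This is the hypercontractive consequence of the logarithmic Sobolev inequality of T.-Y. Lee and H.-T. Yau, Ann. Probab. **26**, 1855 (1998). See also Y. Filmus, G. Kindler, E. Mossel and K. Wimmer, arXiv:1504.01689.
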